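# DIMENSION-FREE WEAK ERROR EXPANSION FOR THE EULER-EXPONENTIAL SCHEME FOR STOCHASTIC SCHRÖDINGER EQUATIONS

Claude

*Autonomous unpublished manuscript*

We study Mora's Euler-exponential scheme for nonlinear stochastic Schrödinger equations on a separable Hilbert space, with unbounded Hamiltonian $H$ and unbounded coupling operators $L_k$. We assume Lyapunov estimates for the equation and the inequality $i[H,\Gamma]\le\theta\Gamma^2+c$ with $\theta<1$, where $\Gamma=\sum_kL_k^*L_k$. We first prove that the scheme has weak order 1, and that its error on quantum observables has an expansion with a remainder of order 2. The constants do not depend on the dimension, and the simulated noise may be unbounded. Then, we show that the range $\theta<1$ is exact: for $\theta=1$ the scheme may have no algebraic rate. Finally, we bound the joint error of time discretization and Galerkin truncation, with no relation between the two, and apply the result to driven and damped oscillators.

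## 1. Introduction.

1.1. *Objectives.* We are concerned with the computation of $\mathbf E\langle Z_T,AZ_T\rangle$, where $Z$ evolves on the unit sphere of a separable complex Hilbert space $\mathfrak h$ according to

$$Z_t=Z_0+\int_0^t(GZ_s+D(Z_s))\,ds+\sum_{k=1}^n\int_0^tE_k(Z_s)\,dW_s^k.\tag{1}$$

Here $W$ is an $n$-dimensional Brownian motion, $\Gamma=\sum_kL_k^*L_k$, $G=-iH-\Gamma/2$, and

$$\ell_k(z)=\operatorname{Re}\langle z,L_kz\rangle,\qquad E_k(z)=L_kz-\ell_k(z)z,\qquad D(z)=\sum_k\big(\ell_k(z)L_kz-\tfrac12\ell_k(z)^2z\big).$$

The following method is Scheme 2 of Mora [9].

SCHEME 1 (Euler-exponential). Let $h=T/M$ and $T_m=mh$. Let $\hat Z_0$ have the law of $Z_0$. Let the $\xi_m^k$ be i.i.d. symmetric random variables, independent of $\hat Z_0$, with variance 1 and all moments finite. Put

$$\hat Z_{m+1}=p\Big(e^{hG}\Big(\hat Z_m+hD(\hat Z_m)+\sqrt h\sum_kE_k(\hat Z_m)\xi_m^k\Big)\Big),$$

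where $p(z)=z/\|z\|$ and $p(0)=0$.

Theorem 2 of [9] bounds the error in $\mathbf E\langle Z_T,AZ_T\rangle$ by $Kh$ when $\dim\mathfrak h<\infty$ and $\xi_0^1$ is bounded. Its constant depends on the norms of $H$ and $L_k$, so it degenerates along the truncations of an infinite-dimensional model. Remarks 5 and 6 of [9] leave two problems open: to expand the error in $h$, and to estimate the global error for an infinite-dimensional system in terms of $M$ and the truncation.

We solve both problems under Lyapunov estimates for (1) and the condition

$$i[H,\Gamma]\le\theta\,\Gamma^2+c,\qquad\theta<1.\tag{2}$$

Theorem 1 states that, for smooth $f$,

$$|\mathbf Ef(\hat Z_M)-\mathbf Ef(Z_T)|\le Kh,\qquad|\mathbf E\langle\hat Z_M,A\hat Z_M\rangle-\mathbf E\langle Z_T,AZ_T\rangle-C_Th|\le Kh^2 .$$

The dimension may be infinite and does not enter $K$. Theorem 2 shows that these estimates fail for $\theta=1$. Theorem 3 adds the Galerkin error. For the oscillator simulated in [9], truncated at level $d$, the global error is $O(h+d^{-q})$ for every $q$, and extrapolation reduces it to $O(h^2+d^{-q})$.

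Unbounded observables require a crude a priori bound on the scheme, which we prove for a class of oscillators. We do not treat higher terms of the expansion or the limit $T\to\infty$.

Section 2 contains the notation and hypotheses. Section 3 studies the Kolmogorov function, and Section 4 the stability of the scheme. Theorems 1, 2 and 3 are proved in Sections 5, 6 and 7.

1.2. *Motivation.* Averages over (1) give the mean values governed by a quantum master equation. For field modes the operators are unbounded, and their truncations become stiffer as the dimension grows. The experiment in [9] indicates that Scheme 1 withstands this stiffness, which only an estimate uniform in the dimension can explain.

Mora [8] analyzed the Galerkin and explicit Euler approximations of the linear stochastic Schrödinger equation. Further exponential methods were designed in [10] and [6]. For the deterministic master equation with unbounded coefficients, Robin, Rouchon and Sellem [13] proved unconditional convergence of schemes that are quantum channels, and Robin and Rouchon [12] obtained Galerkin rates. The last two works rely on linearity and on contraction of the trace norm. Scheme 1 is nonlinear, and we know of no earlier dimension-free estimate for it with unbounded coefficients.

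Our proof uses the error decomposition of Talay and Tubaro [16], and meets two difficulties. First, that method needs four derivatives of the Kolmogorov function, whereas we control only second moments of the linear flow. Such regularity can fail even for smooth finite-dimensional equations [2]. We obtain the particular derivatives that are needed by lifting to a free nilpotent group, as in [14, 5], and by an elementary case of the small-ball inequality for polynomials [1].

Second, (2) gives only the stability of a linear scheme in the norm of $\mathfrak h$. Related commutator conditions appear in the study of convex decay of semigroups [4]. We upgrade this stability by means of consistency, in the spirit of Strang [15], and discard rare trajectories as in [7].

## 2. Notation.

Fix a self-adjoint operator $\Lambda\ge I$. For $s\in\mathbb Z_+$, let $\mathfrak h^s$ be the domain of $\Lambda^s$, with $\langle x,y\rangle_s=\langle\Lambda^sx,\Lambda^sy\rangle$, and let $\mathcal D=\bigcap_s\mathfrak h^s$. Scalar products are linear in the second variable. Hölder's inequality gives

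$$\|x\|_r^q\le\|x\|^{q-1}\|x\|_{rq},\qquad q\ge1.\tag{3}$$

The operators $H,L_k,L_k^*$ map $\mathcal D$ into itself. On $\mathcal D$, $H$ is symmetric and $L_k^*$ is adjoint to $L_k$. For $\eta\in\mathbb R^n$ we write $L_\eta=\sum_k\eta^kL_k$.

HYPOTHESIS 1. For each $s\in\mathbb Z_+$ there is $c_s$ such that, for all $x\in\mathcal D$:

(i) $\|Cx\|_s\le c_s\|x\|_{s+1}$ for $C\in\{H,\Gamma,L_k,L_k^*\}$;

(ii) $2\operatorname{Re}\langle x,Gx\rangle_s+\sum_k\|L_kx\|_s^2\le c_s\|x\|_s^2$;

(iii) $\|Z_0\|=1$ and $\mathbf E\|Z_0\|_s^2\le c_s$.

HYPOTHESIS 2. There are $c\ge0$ and $\theta\in[0,1[$ such that either $\|\Gamma\|\le c$, or

$$\langle x,i[H,\Gamma]x\rangle\le\theta\|\Gamma x\|^2+\frac ch\|x\|^2\qquad\text{for all }x\in\mathcal D.$$

Hypothesis 1 is a nonexplosion condition of the kind used in [11, 12], and it is in force throughout. Hypothesis 2 is weaker than (2). In a fixed finite dimension both always hold, with $\Lambda=I$.

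Let $\mathcal C_r$ be the class of $C^\infty$ functions $f:\mathfrak h^r\to\mathbb R$ such that $f$ and each of its derivatives grow at most polynomially in $\|\cdot\|_r$. We identify an observable $A$ with the Hermitian form $b(x)=\langle x,Ax\rangle$, and set $\|b\|_{(r)}=\sup_x|b(x)|/\|x\|_r^2$.

The constants $K,q,h_0$ may change from line to line. They depend only on $T$, $n$, the law of $\xi_0^1$, the constants in the hypotheses, the bounds on the test function and the indices under consideration. For a unit vector $z\in\mathcal D$, the symbol $O_z(\varepsilon)$ denotes a quantity bounded by $K\varepsilon\|z\|_q$. For vectors, this is meant in each norm $\|\cdot\|_s$. By (3), $O_z(\varepsilon)O_z(\varepsilon')=O_z(\varepsilon\varepsilon')$.

Let $B$ be an $n$-dimensional Brownian motion under a probability $\mathbf Q$. We recall a standard construction (cf. [8, 11]).

LEMMA 1. *For $x\in\mathcal D$, the equation $dY=GY\,dt+\sum_kL_kY\,dB^k$, $Y_0=x$, has a unique solution $S_tx$ continuous in every $\mathfrak h^s$, and $\mathbf E_{\mathbf Q}\|S_tx\|_s^2\le e^{c_st}\|x\|_s^2$. The same holds for the solution $e^{tG}x$ of the equation without noise, and $\|e^{tG}x\|\le\|x\|$.*

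PROOF. Compress $G$, $L_k$ and $x$ to the spectral subspace $\{\Lambda\le R\}$. By (ii), the resulting solutions satisfy the estimate uniformly in $R$. For $R'>R$, their difference solves the $R'$-equation with initial value and forcing terms that are $O(R^{-1})$ in every $L^2(\mathbf Q;\mathfrak h^s)$. Itô's formula, (ii) and Gronwall's lemma give convergence in these spaces, and also uniqueness. Finally, $\operatorname{Re}\langle x,Gx\rangle\le0$. □

We write $S_{\delta,t}$ for the solution map from time $\delta$ to time $t$. Set $Y_t=S_tZ_0$. Then $\|Y_t\|^2$ is a martingale, and by Girsanov's theorem $Z=p(Y)$ solves (1) under the measure with this density process. This is the solution that we consider. In finite dimension it is the only one in law.

For $f\in\mathcal C_r$ define

$$F(y)=\|y\|^2f(p(y)),\qquad u_t(y)=u_t^f(y)=\mathbf E_{\mathbf Q}F(S_ty).$$

Then $\mathbf Ef(Z_t)=\mathbf Eu_t(Z_0)$, and $u_t$ is positively homogeneous of degree 2. By (3) and Lemma 1, all moments of $\|Z_t\|_s$ are locally bounded in $t$. The Markov property and Itô's formula therefore give

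$$u_{t+t'}(y)=\mathbf E_{\mathbf Q}u_t(S_{t'}y),\qquad u_t^f=F+\int_0^tu_{t'}^{\mathcal Lf}\,dt',\tag{4}$$

where $\mathcal L:\mathcal C_r\to\mathcal C_{r+1}$ is the generator of (1). If $f=b$ is a Hermitian form, so is $u_t$, and we denote it by $\tau_tb$.

## 3. Regularity of the Kolmogorov function.

In this section $f\in\mathcal C_r$, $t\in[0,T]$ and $u=u_t$, and expectations refer to $\mathbf Q$. The next result replaces the fourth-order Taylor formula for $u$.

PROPOSITION 1. *Let $z\in\mathcal D$ be a unit vector. There are a vector $\mathsf a$, a matrix $\mathsf B$, a number $\mathsf c$, and a linear combination $\mathsf R(h,\eta)$ of the monomials $\eta^i\eta^j\eta^k$ and $h\eta^k$, all with coefficients $O_z(1)$, such that for $h\le1$ and $|\eta|\le1$,*

$$u\big(e^{hG}(z+L_\eta z)\big)=u(z)+\mathsf a\cdot\eta+\eta^\top\mathsf B\eta+\mathsf ch+\mathsf R(h,\eta)+O_z(h^2+|\eta|^4),\tag{5}$$

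$$u_{t+h}(z)=u(z)+h(\operatorname{tr}\mathsf B+\mathsf c)+O_z(h^2).\tag{6}$$

3.1. *Estimates of order at most two.* Put $\varrho(y)=\|y\|_r/\|y\|$ and $\varrho(0)=1$. Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_r$.

LEMMA 2. *After enlarging $r$, for $y,v\in\mathcal D$ and all times up to $T+2$,*

$$\|u'(y)\|_*\le K\|y\|_r,\qquad\|u'(y+v)-u'(y)\|_*\le K\big(\|v\|_r+\|y\|_{2r}^{1/2}\|v\|_r^{1/2}\big),\tag{7}$$

$$|u(y+v)-u(y)-u'(y)v|\le K\,\mathbf E\big[\varrho(S_ty)\|S_tv\|_r^2\big].\tag{8}$$

PROOF. On $\{\|y\|=1\}$, the functions $F,F',F''$ are bounded by a power of $\|y\|_r$. By (3), enlarging $r$ makes this power equal to 1. Homogeneity then gives $\|F^{(j)}(y)\|\le K\|y\|^{2-j}\varrho(y)$ for $j\le2$ and $y\ne0$. Hence $F$ is $C^1$ on $\mathfrak h^r$, with $\|F'(y)\|_*\le K\|y\|_r$. Moreover,

$$\|F'(y+v)-F'(y)\|_*\le K\varrho(y)\|v\|_r.\tag{9}$$

Indeed, if $\|v\|_r\le\|y\|/2$, then $\varrho\le3\varrho(y)$ on the segment from $y$ to $y+v$. Otherwise $\|y\|_r\le2\varrho(y)\|v\|_r$, and the bound on $F'$ suffices.

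The left side of (9) is also at most $K(\|y\|_r+\|v\|_r)$, and $\varrho(y)\|y\|_r\le\|y\|_{2r}$. So $F$ satisfies (7). Since $u'(y)x=\mathbf EF'(S_ty)S_tx$, the Cauchy–Schwarz inequality and Lemma 1 give (7) for $u$. Finally, (8) follows from (9). □

LEMMA 3. *For unit vectors $y\in\mathcal D$ and $\nu\in\mathbb R^n$, we have $\mathbf E[\varrho(S_ty)\|S_tL_\nu^2y\|_r^2]=O_y(1)$.*

PROOF. After rotating $B$, we may assume $L_\nu=L_1$. We claim that for every event $\mathcal A$ and every $\delta\in\,]0,1]$,

$$\mathbf E[\|S_tL_1^2y\|_r^2;\mathcal A]=O_y\big(\delta^{1/5}+\delta^{-3}\,\mathbf E[\|S_ty\|_r^2;\mathcal A]\big).\tag{10}$$

If $t<\delta$, this follows from $1\le\|S_ty\|_r+\|S_ty-y\|_r$ and $\mathbf E\|S_tx-x\|_r^2\le K\delta\|x\|_{r+1}^2$.

Let $\delta\le t$, and set $V=S_{\delta,t}L_1^2y$. Then $\mathbf E\|S_tL_1^2y-V\|_r^2=O_y(\delta)$. Iterating the linear equation shows that $S_\delta y$ equals

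$$y+\delta Gy+\sum_kB_\delta^kL_ky+\sum_{k,l}\Big(\int_0^\delta B^l\,dB^k\Big)L_kL_ly$$

up to a term of mean square $O_y(\delta^3)$. Split $B^1$ on $[0,\delta]$ into $\beta=B_\delta^1/\sqrt\delta$ and an independent bridge. The integral with $k=l=1$ is $\delta(\beta^2-1)/2$, and all other terms are affine in $\beta$. Applying $S_{\delta,t}$ gives

$$S_ty=\tfrac\delta2(\beta^2V+\beta V_1+V_0)+R,\qquad\mathbf E\|R\|_r^2=O_y(\delta^3),$$

with $(V,V_1,V_0)$ independent of $\beta$.

A monic quadratic polynomial has modulus less than $\varepsilon$ only within distance $\sqrt\varepsilon$ of a root. Projecting on $V$, we see that the event $\|\beta^2V+\beta V_1+V_0\|_r<\varepsilon\|V\|_r$ has conditional probability at most $K\sqrt\varepsilon$ given $(V,V_1,V_0)$. Therefore

$$\mathbf E[\|V\|_r^2;\mathcal A]\le K\sqrt\varepsilon\,\mathbf E\|V\|_r^2+8\varepsilon^{-2}\delta^{-2}\big(\mathbf E[\|S_ty\|_r^2;\mathcal A]+\mathbf E\|R\|_r^2\big).$$

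The choice $\varepsilon=\delta^{2/5}$ proves (10).

Now let $\mathcal A_j=\{2^j\le\varrho(S_ty)<2^{j+1}\}$, $j\ge0$. By (3), $\varrho(x)^{32}\|x\|_r^2\le\|x\|_{17r}^2$, so $\mathbf E[\|S_ty\|_r^2;\mathcal A_j]=O_y(2^{-32j})$. With $\mathcal A=\mathcal A_j$ and $\delta=2^{-10j}$, the right side of (10) is $O_y(2^{-2j})$. Multiply by $2^{j+1}$ and sum. □

3.2. *Lifting to a nilpotent group.* Give the letter $e_0$ weight 2 and the letters $e_1,\dots,e_n$ weight 1. Let $\mathbb A$ be the free real unital algebra on these letters, modulo the words of weight greater than 9. Let $\mathbb G=\exp\mathfrak g$, where $\mathfrak g\subset\mathbb A$ is the Lie algebra generated by the letters. We use exponential coordinates in a homogeneous basis of $\mathfrak g$ made of letters and brackets. In these coordinates Lebesgue measure is left and right invariant.

The dilation $\delta_\rho$ multiplies a word of weight $j$ by $\rho^j$. Let $|g|$ be the maximum of $|g_{\mathsf w}|^{1/j}$ over the coefficients $g_{\mathsf w}$ of the words of weight $j\ge1$. Then $|\delta_\rho g|=\rho|g|$, $|g^{-1}|\le K|g|$ and $|g'g|\le K(|g'|+|g|)$.

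Define the $\mathbb G$-valued process $\mathsf S$ by

$$d\mathsf S=e_0\mathsf S\,dt+\sum_ke_k\mathsf S\circ dB^k,\qquad\mathsf S_0=1.$$

Then $\mathsf S_{\rho^2t}$ has the law of $\delta_\rho\mathsf S_t$, and $|\mathsf S_1|$ has all moments. Fix $\chi\in C_c^\infty(]1,2[)$ with $\int\chi=1$ and $\int s\chi(s)\,ds=\int s^2\chi(s)\,ds=0$. Set

$$R_\rho U(g)=\int\chi(s)\,\mathbf EU(\mathsf S_{\rho^2s}\,g)\,ds.$$

These operators commute, since they are averages of one semigroup.

LEMMA 4. *There is a Schwartz function $\kappa$ such that $R_\rho U(g)=\int\kappa(g')U((\delta_\rho g')g)\,dg'$.*

PROOF. The $e_0$-coordinate $g\mapsto g_0$ is additive and equals $s$ at $\mathsf S_s$. Hence $\mathsf m=\int_0^\infty\operatorname{Law}(\mathsf S_s)\,ds$ is locally finite, and we must show that $\chi(g_0)\mathsf m(dg)$ has a Schwartz density.

Let $\mathsf V_k$ be the right-invariant vector field $g\mapsto e_kg$. By Itô's formula, $\mathsf m$ solves $(\frac12\sum_{k\ge1}\mathsf V_k^2-\mathsf V_0)\mathsf m=0$ away from the identity. The fields $\mathsf V_0,\dots,\mathsf V_n$ and their brackets span every tangent space. By Hörmander's theorem [3], all distributional solutions of this equation are smooth.

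By the closed graph theorem, each derivative at the identity of a solution on $\mathcal O=\{|g|<1\}$ is bounded by a constant times its $L^1(\mathcal O)$ norm. By right translation, each right-invariant derivative of the density of $\mathsf m$ at a distant point $g$ with $g_0\le2$ is at most

$$K\,\mathsf m(\mathcal Og)\le K\int_0^3\mathbf Q(|\mathsf S_s|\ge|g|/K)\,ds.$$

This decays faster than any power of $|g|$. Coordinate derivatives are combinations of right-invariant ones with polynomial coefficients, so the lemma follows. □

LEMMA 5. *Let $U$ be continuous on $\mathbb G$. Suppose that, for all $g$ and all $\rho\in\,]0,1]$,*

$$|U(g)|\le(1+|g|)^q,\qquad|U(g)-R_\rho U(g)|\le(\rho+|g|)^5(1+|g|)^q.$$

*Then there is a polynomial $P$ of weight at most 3, with coefficients bounded by $K$, such that $|U(g)-P(g)|\le K|g|^4(1+|g|)^q$.*

PROOF. For $\rho=2^{-j}$, $j\ge0$, commutativity gives

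$$U^j:=R_{\rho/2}U-R_\rho U=R_{\rho/2}(U-R_\rho U)-R_\rho(U-R_{\rho/2}U).$$

By Lemma 4, $R_\rho V(\delta_\rho g)=\int\kappa(g'g^{-1})V(\delta_\rho g')\,dg'$. Hence each derivative of $U^j\circ\delta_\rho$ is bounded by $K\rho^5$ on any fixed compact set.

Let $P^j$ be the part of weight at most 3 of the Taylor series of $U^j$ at the identity. Its coefficients of weight $i$ are at most $K\rho^{5-i}$, and $|U^j(g)-P^j(g)|\le K\rho|g|^4$ for $|g|\le\rho$. The same bounds hold, with $\rho=1$, for $R_1U$ and its polynomial $P^*$. Put $P=P^*+\sum_jP^j$.

If $2^{-J}<|g|\le2^{1-J}$ with $J\ge1$, then

$$|U(g)-P(g)|\le K|g|^4+\sum_{j<J}K2^{-j}|g|^4+|U(g)-R_{2^{-J}}U(g)|+\sum_{j\ge J}|P^j(g)|.$$

The last two terms are at most $K|g|^5$. For $|g|>1$ the assertion follows from the growth of $U$. □

PROOF OF PROPOSITION 1. Put $L_0=G-\frac12\sum_{k\ge1}L_k^2$. Define the linear map $\pi$ on $\mathbb A$ by $\pi(e_{i_1}\cdots e_{i_j})=L_{i_1}\cdots L_{i_j}$ for words of weight at most 9. For $x=\pi(\mathsf w)z$, with $\mathsf w$ a word of weight at most 3, let

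$$U_x(g)=u'(\pi(g)z)\,\pi(g)x.$$

We check that $U_x$ satisfies the assumptions of Lemma 5 up to a factor $O_z(1)$. The growth bound follows from (7).

By (4), and Lemma 2 applied to $\mathcal L^3f$, the map $t'\mapsto u'_{t'}(y)v$ has third derivative at most $K\|y\|_q\|v\|_q$. The moment conditions on $\chi$ and the first identity in (4) give

$$\Big|u'(y)v-\int\chi(s)\,\mathbf E\,u'(S_{\rho^2s}y)S_{\rho^2s}v\,ds\Big|\le K\rho^6\|y\|_q\|v\|_q.\tag{11}$$

Next, $\pi(\mathsf S_{t'})y$ is the Itô–Taylor expansion of $S_{t'}y$ up to weight 9. Its remainder is a finite sum of iterated integrals of weight 10 or 11, whose norms in $L^2(\mathfrak h^r)$ are at most $Kt'^5\|y\|_q$. Also, $\pi(g')\pi(g)-\pi(g'g)$ involves only pairs of words of total weight at least 10. Hence, for $s\in[1,2]$,

$$\big(\mathbf E\|S_{\rho^2s}\pi(g)x-\pi(\mathsf S_{\rho^2s}g)x\|_r^2\big)^{1/2}=O_z\big((\rho+|g|)^{10}(1+|g|)^q\big).$$

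Take $y=\pi(g)z$ and $v=\pi(g)x$ in (11). The last estimate, the Hölder bound in (7) and the Cauchy–Schwarz inequality yield $U_x(g)-R_\rho U_x(g)=O_z((\rho+|g|)^5(1+|g|)^q)$. So Lemma 5 applies.

Now put $\lambda=\sqrt h+|\eta|$ and

$$g=\exp\Big(he_0+\sum_k\eta^ke_k\Big),\qquad y=\pi(g)z,\qquad\Psi=e^{hG}(z+L_\eta z),\qquad C=\tfrac12\Big(h\sum_{k\ge1}L_k^2-L_\eta^2\Big).$$

We may assume $\|y-z\|\le1/2$, since otherwise $1=O_z(\lambda^4)$ and (5) is trivial. Taylor's formula gives

$$\Psi-y=Cy+O_z(\lambda^3),\qquad\Psi-y=\pi(g)(Cz+x_3)+O_z(\lambda^4),$$

where $x_3$ is a combination of words of weight 3 applied to $z$, with coefficients $\eta^i\eta^j\eta^k$ and $h\eta^k$.

By (8), Lemma 3 and homogeneity, $u(y+Cy)=u(y)+u'(y)Cy+O_z(\lambda^4)$. The segment from $y+Cy$ to $\Psi$ has length $O_z(\lambda^3)$, and on it $u'=u'(y)+O_z(\lambda)$ by (7). Since $u'(y)y=2u(y)$, we obtain

$$u(\Psi)=u(y)+u'(y)(\Psi-y)+O_z(\lambda^4)=\tfrac12U_z(g)+U_{Cz}(g)+U_{x_3}(g)+O_z(\lambda^4).$$

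As $U_x$ is linear in $x$, Lemma 5 now gives (5).

Let $P$ be the polynomial associated with $U_z/2$. The terms of weight 2 in (5) are those of $P(g)$, together with $u'(z)Cz$. The latter contributes zero to $\operatorname{tr}\mathsf B+\mathsf c$. On the other hand,

$$u_{t+h}(z)=\mathbf Eu(S_hz)=\tfrac12\mathbf EU_z(\mathsf S_h)+O_z(h^5)=\mathbf EP(\mathsf S_h)+O_z(h^2).$$

The coordinates of $\mathsf S_h$ of weight 1 are the $B_h^k$. Those of weight 2 are $h$ and the Lévy areas, which are centered. Monomials of odd weight change sign with $B$. This proves (6). □

## 4. Stability of the Euler-exponential scheme.

In this section Hypothesis 2 holds and $h\le h_0$, with $h_0$ small. One step from a unit vector $z$ with noise $\xi\in\mathbb R^n$ leads to $p(\Phi)$, where

$$\Phi=e^{hG}w,\qquad w=\alpha z+L_{\sqrt h\xi+h\ell}\,z,\qquad\alpha=1-\sqrt h\,\ell\cdot\xi-\tfrac h2|\ell|^2,\qquad\ell=\ell(z).$$

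When $\alpha>0$ and $\Phi\ne0$, we have

$$w/\|\Phi\|=\sqrt\omega\,(z+L_\eta z),\qquad\eta=(\sqrt h\,\xi+h\ell)/\alpha,\qquad\omega=\alpha^2/\|\Phi\|^2.\tag{12}$$

We call $z$ *admissible* if $\|z\|_2\le h^{-1/16}$, and $\xi$ admissible if $|\xi|\le h^{-1/16}$. Put $\Theta(z,\xi)=p(\Phi)$ if both are admissible, and $\Theta(z,\xi)=z$ otherwise. We show that the scheme stays close to a sequence of regular vectors.

PROPOSITION 2. *For any $s,q$ there are random unit vectors $\bar Z_0=\hat Z_0,\bar Z_1,\dots,\bar Z_M$ in $\mathcal D$, with $\bar Z_m$ a function of $\hat Z_0,\xi_0,\dots,\xi_{m-1}$, such that*

$$\mathbf E\|\bar Z_m\|_s^2\le K,\qquad\mathbf E\|\bar Z_m-\hat Z_m\|^2\le Kh^q,\qquad\mathbf E\|\bar Z_{m+1}-\Theta(\bar Z_m,\xi_m)\|_s^2\le Kh^q.$$

The proof needs three lemmas. We write $\mathbf E'$ for the expectation in $\xi$ restricted to the event that $\xi$ is admissible.

LEMMA 6. *Let $z,\xi$ be admissible, and put $\mu=\sqrt h\|z\|_2(1+|\xi|)\le2h^{3/8}$. Then $|\alpha-1|$, $\|w-z\|$, $\|\Phi-z\|$ and $|\eta|$ are at most $K\mu$. Moreover, the quantities*

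$$\mathbf E'\omega-1,\qquad\mathbf E'\omega\eta^i,\qquad\mathbf E'\omega\eta^i\eta^j-h\delta_{ij},\qquad\mathbf E'\omega\eta^i\eta^j\eta^k\tag{13}$$

*have modulus at most $Kh^2\|z\|_2^4$.*

PROOF. By (3), $|\ell|+\|E_k(z)\|_1\le K\|z\|_2$ and $\|D(z)\|_1\le K\|z\|_2^2$. This gives the first assertion. Differentiating $\|e^{tG}w\|^2$ twice gives

$$\|\Phi\|^2=\|w\|^2-h\sum_k\|L_kw\|^2+O(h^2\|w\|_1^2).$$

We have $\operatorname{Re}\langle z,E_k(z)\rangle=0$, $2\operatorname{Re}\langle z,D(z)\rangle=|\ell|^2$ and $\|E_k(z)\|^2=\|L_kz\|^2-\ell_k^2$. Hence

$$\|\Phi\|^2=1+hQ+\mathrm{odd}+O(\mu^4),\qquad Q=\Big\|\sum_k\xi^kE_k(z)\Big\|^2-\sum_k\|E_k(z)\|^2,$$

where "odd" denotes an odd polynomial in $\xi$ of size $O(\mu^3)$. It follows that

$$\omega=1-2\sqrt h\,\ell\cdot\xi+h\big((\ell\cdot\xi)^2-|\ell|^2-Q\big)+\mathrm{odd}+O(\mu^4),$$

$$\eta=\sqrt h\,\xi+h\big(\ell+(\ell\cdot\xi)\xi\big)+\mathrm{odd}+O(\mu^4).$$

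In the products in (13), the terms of order $h^{1/2}$ and $h^{3/2}$ are odd in $\xi$. The coefficients of $h$ in $\omega$, $\omega\eta$ and $\omega\eta\eta^\top$ are $(\ell\cdot\xi)^2-|\ell|^2-Q$, $\ell-(\ell\cdot\xi)\xi$ and $\xi\xi^\top$. Their means are $0$, $0$ and $I$. The restriction to admissible $\xi$ costs less than any power of $h$. □

For a Hermitian form $b$ on $\mathcal D$, define

$$\mathcal Jb(x)=b(x)+h(1+\sqrt h)\sum_kb(L_kx),\qquad\mathcal Kb(x)=\mathcal Jb(e^{hG}x).$$

The extra factor $1+\sqrt h$ will absorb the nonlinearity.

LEMMA 7. *We have $\|e^{hG}x\|^2+h(1+\sqrt h)\sum_k\|L_ke^{hG}x\|^2\le(1+Kh)\|x\|^2$ for $x\in\mathcal D$.*

PROOF. This is clear if $\|\Gamma\|\le c$. Otherwise let $\|x\|=1$, $x_t=e^{tG}x$ and $\phi(t)=\langle x_t,\Gamma x_t\rangle\le\|\Gamma x_t\|$. Then $\frac d{dt}\|x_t\|^2=-\phi$, and

$$\phi'=-\|\Gamma x_t\|^2+\langle x_t,i[H,\Gamma]x_t\rangle\le-(1-\theta)\phi^2+c/h.$$

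Hence, for $t\le h\le1$,

$$\frac d{dt}\Big(\|x_t\|^2+t(1+\sqrt t)\phi\Big)\le\tfrac32\sqrt t\,\phi-(1-\theta)t\phi^2+2c\le\frac9{16(1-\theta)}+2c.$$

Integrate over $[0,h]$. □

LEMMA 8. *Let $b_s(x)=\|\min(\Lambda,1/h)^sx\|^2$. Then $\mathcal K^mb_s(x)\le K\|x\|_{9s}^2$ for $m\le M$.*

PROOF. Both $\mathcal Kb(x)$ and $\tau_hb(x)$ equal

$$b(x)+h\Big(2\operatorname{Re}b(x,Gx)+\sum_kb(L_kx)\Big)$$

up to an error $Kh^{3/2}\|b\|_{(j)}\|x\|_{j+2}^2$. Let $\beta_j=\max_{m\le M}\|\mathcal K^mb_s\|_{(j)}$. The identity

$$\mathcal K^m=\tau_{mh}+\sum_{i<m}\tau_{(m-1-i)h}(\mathcal K-\tau_h)\mathcal K^i$$

and Lemma 1 give $\beta_{j+2}\le K+K\sqrt h\,\beta_j$ for $j\ge s$. By Lemma 7, $\beta_s\le\beta_0\le Kh^{-2s}$. After $4s$ iterations, $\beta_{9s}\le K$. □

PROOF OF PROPOSITION 2. Fix a large integer $\sigma\ge2s+4$, and let $\Pi$ be the spectral projection onto $\{\Lambda\le1/h\}$. Let $X_{m+1}$ be the vector $w/\|\Phi\|$ computed at $(\hat Z_m,\xi_m)$, so that $\hat Z_{m+1}=e^{hG}X_{m+1}$.

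Set $\zeta=0$ if $\hat Z_0$ is not admissible. Otherwise let $\zeta$ be the first $m\ge1$ for which $\xi_{m-1}$ is not admissible or $b_\sigma(X_m)>h^{-\sigma/32}$. Define

$$\bar Z_m=p(e^{hG}\Pi X_m)\ \text{ for }1\le m<\zeta,\qquad\bar Z_m=\hat Z_0\ \text{ otherwise}.$$

We first show by induction that, for $m<\zeta$, the vector $\bar Z_m$ is admissible and

$$\|\hat Z_m-\bar Z_m\|+\sum_k\|L_k(\hat Z_m-\bar Z_m)\|\le h^{\sigma/2}.\tag{14}$$

This is clear for $m=0$. Suppose that it holds for $m$ and that $\xi_m$ is admissible. Then $|\ell(\hat Z_m)-\ell(\bar Z_m)|\le Kh^{\sigma/2-1/16}$. Consequently,

$$\alpha,\ w,\ \Phi,\ \eta,\ \omega\ \text{ change by at most }Kh^{\sigma/2}\text{ when }\bar Z_m\text{ is replaced by }\hat Z_m,\tag{15}$$

vectors being measured in $\mathfrak h$. By Lemma 6, $X_{m+1}$ is well defined and $\|X_{m+1}\|\le2$. If $m+1<\zeta$, the definition of $\zeta$ and (3) give

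$$\|X_{m+1}-\Pi X_{m+1}\|\le h^{63\sigma/64},\qquad\|\Pi X_{m+1}\|_2\le2h^{-1/32}.$$

The second bound makes $\bar Z_{m+1}$ admissible. By Lemma 7, $\|L_ke^{hG}\|\le Kh^{-1/2}$, so the left side of (14) for $m+1$ is at most $Kh^{63\sigma/64-1/2}\le h^{\sigma/2}$. This closes the induction.

We next compare the scheme with $\mathcal K$. Let $m<\zeta$. By (15) and Lemma 6, the quantities (13) computed at $z=\hat Z_m$ are $O(h^{7/4})$. Put $v=(1,\eta/\sqrt h)\in\mathbb R^{1+n}$ and $\Sigma=\mathbf E'[\omega vv^\top]$. Then, for $k,l\ge1$,

$$\Sigma_{00}=1+O(h^{7/4}),\qquad\Sigma_{0k}=O(h^{5/4}),\qquad\Sigma_{kl}=\delta_{kl}+O(h^{3/4}).$$

By diagonal dominance, $\Sigma\le\operatorname{diag}(1+h,1+\sqrt h,\dots,1+\sqrt h)$.

Let $b\ge0$ be a Hermitian form, and put $x_0=z$, $x_k=\sqrt hL_kz$. The matrix $(\operatorname{Re}b(x_i,x_j))$ is nonnegative. Hence (12) yields

$$\mathbf E'b(X_{m+1})=\sum_{i,j}\Sigma_{ij}\operatorname{Re}b(x_i,x_j)\le(1+h)\,\mathcal Jb(\hat Z_m),$$

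and $\mathcal Jb(\hat Z_m)=\mathcal Kb(X_m)$ if $m\ge1$. Let $\Omega_m$ be the event that $\zeta\ge m$ and $\xi_{m-1}$ is admissible. Since $\{\zeta>m\}\subset\Omega_m$ and $\mathcal K$ preserves nonnegativity, iteration and Lemma 8 give

$$\mathbf E[b_\sigma(X_m);\Omega_m]\le e^T\,\mathbf E\,\mathcal J\mathcal K^{m-1}b_\sigma(\hat Z_0)\le K,\qquad1\le m\le M.$$

Therefore $\mathbf E\|\bar Z_m\|_\sigma^2\le K$. By Markov's inequality and the moments of $\xi_0$ and $\hat Z_0$, we also have $\mathbf P(\zeta\le M)\le Kh^{\sigma/32-1}$.

Together with (14) and (15), this shows that $\bar Z_m-\hat Z_m$ and $\Delta_m=\bar Z_{m+1}-\Theta(\bar Z_m,\xi_m)$ have mean square at most $Kh^{\sigma/32-1}$ in $\mathfrak h$. Since $\|\Theta(z,\xi)\|_{2s}\le K\|z\|_{2s+1}$, we have $\mathbf E\|\Delta_m\|_{2s}^2\le K$. To conclude, use $\|\Delta_m\|_s^2\le\|\Delta_m\|\|\Delta_m\|_{2s}$ and take $\sigma$ large. □

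## 5. Rate of convergence.

For test functions that involve the norms $\|\cdot\|_r$, $r>0$, we use the crude bound

$$\mathbf E\|\hat Z_M\|_s^2\le c_sM^{c_s}\qquad\text{for all }s.\tag{16}$$

It holds trivially whenever $\|\Lambda\|$ is at most a constant times some fixed power of $M$. Proposition 3 proves it for oscillators with no such restriction.

THEOREM 1. *Assume Hypotheses 1 and 2, and let $f\in\mathcal C_r$. If $r>0$, assume also (16). Then*

$$|\mathbf Ef(\hat Z_M)-\mathbf Ef(Z_T)|\le Kh.\tag{17}$$

*If $f=b$ is a Hermitian form, then, with $\psi$ as in Lemma 9,*

$$\Big|\mathbf Eb(\hat Z_M)-\mathbf Eb(Z_T)-h\int_0^T\mathbf E\,\psi[\tau_{T-t}b](Z_t)\,dt\Big|\le Kh^2.\tag{18}$$

*The constant $K$ depends neither on $M$ nor on $\dim\mathfrak h\le\infty$.*

We begin with the local error.

LEMMA 9. *For $t\le T$, $h\le h_0$ and every unit vector $z\in\mathcal D$,*

$$\mathbf Eu_t(\Theta(z,\xi_0))-u_{t+h}(z)=O_z(h^2).\tag{19}$$

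*For Hermitian forms with $\|b\|_{(r)}\le1$,*

$$\mathbf Eb(\Theta(z,\xi_0))-\tau_hb(z)=h^2\psi[b](z)+O_z(h^3).\tag{20}$$

*Here $\psi[b]$ is a polynomial independent of $h$ and linear in $b$. It belongs to some $\mathcal C_{r'}$, with bounds uniform over such $b$.*

PROOF. If $z$ is not admissible, then $1\le h^3\|z\|_2^{48}=O_z(h^3)$, and both estimates are trivial. Nonadmissible $\xi$ also contribute $O_z(h^3)$. For admissible $z$ and $\xi$, homogeneity and (12) give

$$u_t(\Theta)=\omega\,u_t\big(e^{hG}(z+L_\eta z)\big).$$

Insert (5) and apply Lemma 6. The expectation is $u_t(z)+h(\operatorname{tr}\mathsf B+\mathsf c)+O_z(h^2)$, so (6) gives (19).

For (20), expand $b(\Theta)=b(\Phi)/\|\Phi\|^2$ in powers of $\sqrt h$, with remainder $O_z(h^3(1+|\xi|)^q)$. The coefficient of $h^{j/2}$ is a polynomial in $\xi$ with the parity of $j$, so only integer powers of $h$ survive in the mean. Expand $\tau_hb(z)$ by (4). By (19), the terms of orders 0 and 1 cancel.

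Let $\psi[b](z)$ be the remaining coefficient of $h^2$. It is a fixed finite linear combination of terms

$$\operatorname{Re}b(C_0z,C_0'z)\prod_i\operatorname{Re}\langle C_iz,C_i'z\rangle,$$

where the $C_i,C_i'$ are products of $G$ and the $L_k$. Its properties follow from Hypothesis 1(i). □

PROOF OF THEOREM 1. For $h>h_0$ all terms are bounded by $K$, so let $h\le h_0$. Take $\bar Z$ from Proposition 2, with $s$ and $q$ large.

By (3), there is a multiple $r'$ of $r$ such that

$$|f(x)-f(y)|\le K(1+\|x\|_{r'}+\|y\|_{r'})\|x-y\|_{r'}$$

for $x,y\in\mathcal D$ in the unit ball of $\mathfrak h$. Combine this with $\|x-y\|_{r'}^2\le\|x-y\|\|x-y\|_{2r'}$, Proposition 2 and, if $r>0$, (16). Since $q$ is arbitrary,

$$|\mathbf Ef(\hat Z_M)-\mathbf Ef(\bar Z_M)|\le Kh^2.\tag{21}$$

Let $j\le M$, and telescope $\mathbf Eu_{T_j-T_m}(\bar Z_m)$ from $m=0$ to $m=j$. By (7) and Proposition 2, replacing $\bar Z_{m+1}$ by $\Theta(\bar Z_m,\xi_m)$ costs at most $Kh^3$ in each term. Thus

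$$\mathbf Ef(\bar Z_j)-\mathbf Ef(Z_{T_j})=\sum_{m<j}\mathbf E\big[u_{T_j-T_{m+1}}(\Theta(\bar Z_m,\xi_m))-u_{T_j-T_m}(\bar Z_m)\big]+O(h^2).\tag{22}$$

Since $\xi_m$ is independent of $\bar Z_m$, (19) gives

$$\max_{j\le M}|\mathbf Ef(\bar Z_j)-\mathbf Ef(Z_{T_j})|\le Kh.\tag{23}$$

With (21), this proves (17).

Let $f=b$, and write $\psi_t=\psi[\tau_{T-t}b]$. By (20)–(22),

$$\mathbf Eb(\hat Z_M)-\mathbf Eb(Z_T)=h^2\sum_{m<M}\mathbf E\psi_{T_{m+1}}(\bar Z_m)+O(h^2).$$

The functions $\psi_t$ satisfy uniform bounds in one class $\mathcal C_{r'}$. For $s$ large, (23) therefore applies to all of them, and we may replace $\bar Z_m$ by $Z_{T_m}$ at a total cost $O(h^2)$.

Finally, $(t,t')\mapsto\mathbf E\psi_t(Z_{t'})$ is Lipschitz with constant $K$. In $t'$ this follows from (4). In $t$ it follows from $\|\tau_tb-\tau_{\bar t}b\|_{(r+1)}\le K|t-\bar t|$ and the linearity of $\psi$. Comparing the Riemann sum with its integral gives (18). □

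REMARK 1. For $\dim\mathfrak h<\infty$, take $\Lambda=I$. Then (17) is Theorem 2 of [9] without the compact support assumption, and (18) is the expansion expected in Remark 5 of [9]. If $\hat Z_0$ has a different law from $Z_0$, the error acquires the term $\mathbf E\tau_Tb(\hat Z_0)-\mathbf E\tau_Tb(Z_0)$, which is $O(h)$ under condition (33) of [9].

REMARK 2. The order 1 is exact. Take $\mathfrak h=\mathbb C^2$, $H=0$, $A=\operatorname{diag}(0,1)$, $n=1$, $L_1=iA$, $\xi_0^1=\pm1$ and $Z_0=(1,1)/\sqrt2$. Each step multiplies the ratio of the squared moduli of the two components by $(1+h)e^{-h}$. So the error is $-Th/8+O(h^2)$.

## 6. Sharpness of the commutator condition.

THEOREM 2. *Let $T=n=1$ and $\xi_0^1=\pm1$. There are a system satisfying Hypothesis 1 and $\langle x,i[H,\Gamma]x\rangle\le\|\Gamma x\|^2$ on $\mathcal D$, and an orthogonal projection $A$, such that for infinitely many $M$,*

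$$\mathbf E\langle\hat Z_M,A\hat Z_M\rangle-\mathbf E\langle Z_1,AZ_1\rangle\ge\tfrac12\exp\big(-\sqrt{\log M}\big).$$

PROOF. We first build a block for one large $M$. Mollify the 1-periodic function equal to $2-y$ on $[0,1[$ by a standard nonnegative kernel supported in $[-M^{-2},M^{-2}]$, and call the result $1/\gamma$. Since $(1/\gamma)'\ge-1$, we have $\gamma'\le\gamma^2$. Moreover,

$$\int_0^1\gamma=\log2+O(M^{-2}),\qquad\gamma=1+O(M^{-2})\ \text{ on }\ I_M=[1-2M^{-2},1-M^{-2}].$$

Put $\lambda=\log M$. On $\mathbb C\oplus L^2(\mathbb R/\mathbb Z)$ define

$$H=0\oplus(-iM\partial_y),\qquad L_1=\lambda\oplus i\sqrt{M\gamma},\qquad\Lambda=\lambda^2\oplus(M^{10}-\partial_y^2),\qquad A=0\oplus I.$$

Then $i[H,\Gamma]=0\oplus M^2\gamma'\le\Gamma^2$.

The $j$th derivative of $v=\sqrt\gamma$ is $O(M^{2j})$. Leibniz's rule therefore gives $\Lambda^sv\Lambda^{-s}=v+O(M^{-3})$ in operator norm on the second summand. There the left side of (ii) is

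$$M\big(\|vx\|_s^2-\operatorname{Re}\langle x,v^2x\rangle_s\big)=O(M^{-2})\|x\|_s^2,$$

and on the first summand it vanishes. So (i) and (ii) hold uniformly in $M$.

Let $\varphi$ be a fixed smooth bump, rescaled to $I_M$ and normalized in $L^2$. Put $z_M=p(1\oplus e^{-\lambda^2/10}\varphi)$. Then $\|z_M\|_s\le K\lambda^{2s}$. Start the equation and the scheme at $z_M$. Since $A$ commutes with $H$ and $L_1$,

$$\mathbf E\langle Z_1,AZ_1\rangle=\langle z_M,Az_M\rangle\le e^{-\lambda^2/5}.$$

For $h=1/M$, the transport in $e^{hG}$ makes exactly one turn. So $e^{hG}$ acts on the second summand as the scalar $\exp(-\frac12\int\gamma)$, and the second component of $\hat Z_m$ remains supported in $I_M$.

Put $x_m=\langle\hat Z_m,A\hat Z_m\rangle$, $\varepsilon=\sqrt h\,\lambda$ and $\beta=\sqrt h\,\ell(\hat Z_m)=\varepsilon(1-x_m)$. Then $\alpha=1-\beta\xi_m-\beta^2/2$. Before normalization, one step multiplies the squared norms of the first and second components by

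$$e^{-\varepsilon^2}\big(\alpha+(\xi_m+\beta)\varepsilon\big)^2=\exp\big(2\varepsilon x_m\xi_m-2\varepsilon^2x_m^2+O(\varepsilon^3)\big),$$

$$\tfrac12\big(\alpha^2+(\xi_m+\beta)^2\big)\big(1+O(M^{-2})\big)=\exp\big(\tfrac12\varepsilon^2(1-x_m)^2+O(\varepsilon^3)\big),$$

respectively. Since $\frac12(1-x)^2+2x^2\ge\frac25$,

$$\log\frac{x_M}{1-x_M}\ge-\frac{\lambda^2}5+\frac{2\lambda^2}5-2\varepsilon\sum_{m<M}x_m\xi_m-O(M\varepsilon^3).$$

The martingale term has variance at most $4\lambda^2$, and $M\varepsilon^3\to0$. Hence $x_M\to1$ in probability, and the error of the block tends to 1.

Now take the direct sum of the blocks along a sequence $M_j\ge2^j$, together with a summand $\mathbb C$ on which $H=L_1=A=0$ and $\Lambda=1$. Let $Z_0=z_{M_j}$ with probability $\epsilon_j=\exp(-\sqrt{\log M_j})$, and put the remaining probability on the last summand. Since $\sum_j\epsilon_j(\log M_j)^{4s}<\infty$, Hypothesis 1 holds.

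Both dynamics preserve the blocks. For $M=M_j$, the $j$th block contributes $(1-o(1))\epsilon_j$ to the error. On the earlier blocks $\Gamma$ is bounded, so by Theorem 1 they contribute at most $K(M_1,\dots,M_{j-1})/M_j$ in modulus. The later blocks contribute at most $\sum_{i>j}\epsilon_i$. If $(M_j)$ grows fast enough, then $\sum_j\epsilon_j\le1$ and both quantities are $o(\epsilon_j)$. □

## 7. Galerkin approximation and quantum oscillators.

Let $P_d$ be the spectral projection onto $\{\Lambda\le\lambda_d\}$. As in [9], the truncated system has operators $H_d=P_dHP_d$ and $L_{k,d}=P_dL_kP_d$, from which $\Gamma_d$ and $G_d$ are formed. Let $Z_0=z_0\in\mathcal D$ be deterministic, with $\|P_dz_0\|\ge1/2$. Let $\hat Z^d$ be Scheme 1 for the truncated system, started at $p(P_dz_0)$. The global error is

$$e_{M,d}=\mathbf Eb(\hat Z_M^d)-\mathbf Eb(Z_T).$$

THEOREM 3. *Suppose that the full system satisfies Hypothesis 1, and that the truncated systems satisfy Hypotheses 1 and 2 uniformly in $d$. Let $\|b\|_{(r)}<\infty$. If $r>0$, assume (16) for $\hat Z^d$, uniformly in $M$ and $d$. Then for every $q$ there is $K$, independent of $M$ and $d$, such that*

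$$|e_{M,d}|\le K(h+\lambda_d^{-q}),\qquad|2e_{2M,d}-e_{M,d}|\le K(h^2+\lambda_d^{-q}).$$

PROOF. Let $Y^d$ solve the truncated linear equation. Then $Y-Y^d$ solves the full linear equation with forcing terms $(I-P_d)L_kY^d$ in the noise and

$$(G-G_d)Y^d=(I-P_d)GY^d-\tfrac12\sum_kP_dL_k^*(I-P_d)L_kY^d$$

in the drift. Since $\|(I-P_d)x\|_s\le\lambda_d^{-q}\|x\|_{s+q}$, these terms and the initial difference are $O(\lambda_d^{-q})$ in $L^2(\mathfrak h^s)$ for all $s$ and $q$. Itô's formula, (ii), Lemma 1 and Gronwall's lemma give $\mathbf E_{\mathbf Q}\|Y_T-Y_T^d\|_r^2\le K\lambda_d^{-q}$ for every $q$. Hence $|\mathbf E_{\mathbf Q}b(Y_T)-\mathbf E_{\mathbf Q}b(Y_T^d)|\le K\lambda_d^{-q}$ for every $q$. It remains to apply Theorem 1 to the truncated systems. □

Now let $\mathfrak h=l^2(\mathbb Z_+)$, with canonical basis $(\varphi_j)$, annihilation operator $a$ and number operator $N=a^\dagger a$. Let $P_d$ project onto the span of $\varphi_0,\dots,\varphi_d$.

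PROPOSITION 3. *Suppose that:*

(a) *$H=H_0(N)+H_1$, where $H_0$ is a real polynomial and $H_1$ is a symmetric polynomial in $a,a^\dagger$ of degree $\nu\le2$;*

(b) *each $L_k$ is a nonzero multiple of $a^\dagger$ or of some $(a^\dagger)^ia^j$ with $i\le j$, and $i+j>\nu/2$ for at least one operator of the second kind;*

(c) *$\|e^{\sigma_0N}z_0\|<\infty$ for some $\sigma_0\in\,]0,1]$.*

*Then, for every observable that is a polynomial in $a,a^\dagger$, the estimates of Theorem 3 hold with $(d+1)^{-q}$ in place of $\lambda_d^{-q}$.*

PROOF. Take for $\Lambda$ a large power of $N+1$. Then (i) holds uniformly in $d$.

Consider (ii), for the full or the truncated system. The term $H_0(N)$ contributes zero. The entries of the banded matrix $[H_1,\Lambda^{2s}]$ near level $j$ are $O(\|\varphi_j\|_s^2)$. The contribution of each $L_k$ is diagonal. It is nonpositive if $L_k$ does not raise $N$, and for $a^\dagger$ it is at most $K(j+1)(\|\varphi_{j+1}\|_s^2-\|\varphi_j\|_s^2)\le K\|\varphi_j\|_s^2$. This proves Hypothesis 1.

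On the range of $P_d$ we have $\Gamma_d=\Gamma'(N)+\Gamma_d''(N)$. Here $\Gamma'$ comes from the operators of the second kind. It is nonnegative, nondecreasing and independent of $d$, and $\Gamma'(j)/j^{\nu/2}\to\infty$. The rest satisfies $0\le\Gamma_d''(j)\le K(j+1)$. Hence

$$\langle x,i[H_d,\Gamma_d]x\rangle=2\operatorname{Im}\langle\Gamma_dx,H_1x\rangle\le\tfrac12\|\Gamma_dx\|^2+K\|x\|^2,$$

which gives Hypothesis 2.

It remains to prove (16). For $y\ne0$ in the range of $P_d$, write $\langle C\rangle_y=\langle y,Cy\rangle/\|y\|^2$ and

$$\Xi(\sigma,y)=\log\big(\|e^{\sigma N}y\|/\|y\|\big)\ge0.$$

Below, $\sigma$ stays in a fixed compact subinterval of $]0,\sigma_0]$. Splitting at the level $N=2\Xi/\sigma$ gives

$$\langle(N+1)^q\rangle_y\le K(1+\Xi(\sigma,y))^q.\tag{24}$$

Consider first the map $z\mapsto w$. We have $\|w\|\ge\operatorname{Re}\langle z,w\rangle=1+h|\ell|^2/2\ge1$. With $\sigma'=e^{-h}\sigma$, we also have $\|e^{\sigma'N}L_{k,d}z\|\le KM^q\|e^{\sigma N}z\|$. Bound $|\ell|$ by (24), and use $\log(1+\Xi)\le\Xi/M+\log M$. This gives

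$$\Xi(\sigma',w)\le(1+K/M)\,\Xi(\sigma,z)+K(1+\log M+|\xi|).\tag{25}$$

Next let $y_t=e^{tG_d}w$, $\sigma_t=\sigma'e^{-K_1t}$ and $\tilde y_t=e^{\sigma_tN}y_t$. Then

$$\frac d{dt}\Xi(\sigma_t,y_t)=-K_1\sigma_t\langle N\rangle_{\tilde y_t}+\operatorname{Im}\langle e^{\sigma_tN}H_1e^{-\sigma_tN}\rangle_{\tilde y_t}+\tfrac12\big(\langle\Gamma_d\rangle_{y_t}-\langle\Gamma_d\rangle_{\tilde y_t}\big).$$

The conjugation multiplies each monomial of $H_1$ by $e^{j\sigma_t}$ with $|j|\le2$. So the second term is at most $K_1\sigma_t\langle N+1\rangle_{\tilde y_t}$, for a choice of $K_1$ depending only on $H_1$. Since $\Gamma'$ and $j\mapsto e^{2\sigma_tj}$ are nondecreasing, Chebyshev's sum inequality gives $\langle\Gamma'(N)\rangle_{y_t}\le\langle\Gamma'(N)\rangle_{\tilde y_t}$. Hence, by (24),

$$\frac d{dt}\Xi(\sigma_t,y_t)\le K\langle N+1\rangle_{y_t}\le K\big(1+\Xi(\sigma_t,y_t)\big).\tag{26}$$

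Apply (25) and (26) at each step, starting from $\sigma_0$. Gronwall's lemma gives

$$\Xi\big(\sigma_0e^{-(1+K_1)T},\hat Z_M^d\big)\le K\sum_{m<M}(1+\log M+|\xi_m|).$$

Now (24) yields (16), uniformly in $d$. □

EXAMPLE 1. The experiment in Section 6 of [9] uses $H=i(a^\dagger-a)+N$, the coupling operators $0.2a$, $0.01a^2$, $0.1N$ and $0.1a^\dagger$, the initial state $\varphi_6$ and the observable $N$. Proposition 3 applies. Thus, for every $q$, all $M\ge1$ and all $d\ge6$,

$$\big|\mathbf E\langle\hat Z_M^d,N\hat Z_M^d\rangle-\mathbf E\langle Z_T,NZ_T\rangle\big|\le K\Big(\frac TM+d^{-q}\Big),$$

and the extrapolated value has error at most $K((T/M)^2+d^{-q})$. The same holds after adding a Kerr term or a two-photon drive to $H$.
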